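\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
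\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Pic}{\mathrm{Pic}}

\title[A short proof of the LSC for Kummer-type varieties]{A short proof of the Lefschetz standard conjecture for Kummer-type hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lefschetz standard conjecture for projective hyper-K\"ahler manifolds of generalized Kummer type, in every dimension. The projectivization of a Fourier--Mukai kernel is deformed by means of a single cohomology vanishing, without slope-stability, twistor lines or semiregularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The standard conjectures}
Varieties are complex, and $H^*(X)$ denotes cohomology with rational coefficients. For smooth projective $X$ and $Y$, we call a linear map $H^*(X)\to H^*(Y)$ \emph{algebraic} if it is induced by a rational algebraic cycle on $X\times Y$, possibly of mixed dimension. Compositions and homogeneous components of algebraic maps are algebraic. We write $L_a$ for cup product with $a\in H^2(X)$. The \emph{Lefschetz standard conjecture} (LSC) is the following statement.

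\begin{Conj}[\cite{Gr}]\label{LSC}
Let $h$ be an ample class on a smooth projective variety $X$ of dimension $m$. For every $k\leq m$, the inverse of the hard Lefschetz isomorphism
\[
L_h^{m-k}\colon H^k(X)\longrightarrow H^{2m-k}(X)
\]
is induced by a cycle in $\mathrm{CH}^k(X\times X)_{\bQ}$.
\end{Conj}

If $a\in H^2(X)$ has the hard Lefschetz property, let $\Lambda_a$ be the unique operator of degree $-2$ such that $[L_a,\Lambda_a]$ is multiplication by $k-m$ on $H^k(X)$.

\begin{Rem}\label{Lambda suffices}
It is enough to prove that $\Lambda_h$ is algebraic (cf.\ \cite{Kl}). Indeed, $\theta:=\Lambda_h^{m-k}L_h^{m-k}$ is an automorphism of $H^k(X)$. By the Cayley--Hamilton theorem its inverse is $Q(\theta)$ for a rational polynomial $Q$, and then $Q(\theta)\Lambda_h^{m-k}$ inverts $L_h^{m-k}$.
\end{Rem}

\subsection{Varieties of generalized Kummer type}
By an \emph{irreducible holomorphic symplectic manifold} (IHSM) we mean a compact K\"ahler manifold $X$ with $\pi_1(X)=1$ whose holomorphic $2$-forms are the multiples of a symplectic form. Let $\dim X=2n$. The Beauville--Bogomolov--Fujiki pairing $(-,-)$ on $H^2(X)$ has signature $(3,b_2-3)$, and $q(a):=(a,a)$ satisfies the Fujiki relation
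\begin{equation}\label{Fujiki}
\int_X a^{2n}=c_X\,q(a)^n,\qquad c_X>0.
\end{equation}
The \emph{positive cone} is the component of $\{a\in H^{1,1}(X,\bR):q(a)>0\}$ containing the K\"ahler classes. The Kuranishi space $\mathrm{Def}(X)$ is smooth, and its period map is a local isomorphism \cite{Be}. By Huybrechts' \emph{projectivity criterion} \cite[Theorem 3.11 and Erratum]{Hu99}, $X$ is projective if and only if it has a rational $(1,1)$-class of positive square.

\begin{Def}
For a two-dimensional complex torus $A$ and $n\geq2$, let $\Kum_n(A)$ be the zero fiber of the summation map $A^{[n+1]}\to A$. It is an IHSM of dimension $2n$ \cite{Be}. An IHSM is of \emph{generalized Kummer type} if it is a deformation of some $\Kum_n(A)$.
\end{Def}

Charles and Markman proved the LSC for varieties of $K3^{[n]}$-type in \cite{CM}, and Markman later derived it from Fourier--Mukai kernels of nonzero rank in \cite{Ma24}. For generalized Kummer type, Foster proved it in a range of degrees in \cite{Fo24}, and in all degrees for even $n$ in \cite{Fo25}. The latter proof starts from a kernel constructed by Magni \cite{Mag}. It deforms this kernel locally by an analytic twisted semiregularity theorem, proves that it is slope-stable, and transports it along diagonal twistor paths. Building on \cite{Ya}, Donovan, Wang and Zhang \cite{DWZ} then constructed stable locally free kernels for all $n$, which they too transport along twistor paths. As Wen and Wen explain in \cite[\S4.2]{WW}, these kernels yield the LSC for all $n$. The result is an ingredient in the recent proofs of the Hodge conjecture for these varieties \cite{FF,WW}.

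\subsection{The main results}
Our aim is a short proof of the following theorem. The case $n=2d$ is the main theorem of \cite{Fo25}.

\begin{Th}\label{main}
For every $n\geq 2$, Conjecture \ref{LSC} holds for all projective $2n$-dimensional IHSMs of generalized Kummer type.
\end{Th}

We deduce it from a local statement about arbitrary IHSMs.

\begin{Th}\label{local}
Let $X$ and $Y$ be projective IHSMs, and let $E$ be a vector bundle on $X\times Y$ whose Fourier--Mukai functor $\Phi_E\colon D^b(Y)\to D^b(X)$ is an equivalence. There is an open neighborhood $B$ of $0$ in $\mathrm{Def}(X)$ such that $\Lambda_h$ is algebraic for every $t\in B$ and every ample class $h$ on $X_t$.
\end{Th}

If $b_2(X)\geq5$, the same hypothesis implies the LSC for all projective deformations of $X$ (Theorem \ref{general}). In that range, the assumptions on stability and on the parity of $b_2$ can therefore be dropped from the general criterion of \cite{Fo25}.

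\subsection{Strategy of proof}
There are four steps, of which the second is the main new point.
\begin{enumerate}
\item[(i)] The McKay correspondence and Mukai's Fourier transform turn the points of $\Kum_n(A)$ into homogeneous bundles on an abelian variety. Twisting there by an anti-ample line bundle gives an autoequivalence of $D^b(\Kum_n(A))$. Its kernel is locally free by Kodaira vanishing.
\item[(ii)] For $E$ as in Theorem \ref{local}, the relative tangent bundle of $\bP(E)\to X$ has no $H^2$. By two classical theorems of Horikawa, the manifold $\bP(E)$ then follows every small deformation $X_t$ of $X$, and it remains a projective bundle over a product $X_t\times Y_t$.
\item[(iii)] This projective bundle defines a correspondence $\phi$. By a theorem of Taelman, $\Lambda_h$ is the component of degree $-2$ of $\phi L_b\phi^{-1}$, for a rational divisor class $b$ on $Y_t$.
\item[(iv)] In a connected polarized family, a flat class that is algebraic over a nonempty open set is algebraic everywhere. So small deformations of the kernel are all that we need.
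\end{enumerate}
Beyond the theorems just named, the main external input is the global Torelli theorem, in step (iv). No result of \cite{Fo24,Fo25,Mag,Ya,DWZ} is used. Unlike the twistor method, the argument does not produce a bundle on every deformation, which the application to D-equivalence in \cite{DWZ} requires.

Several ideas are borrowed. Step (i) is an instance of Ploog's method of lifting equivariant equivalences \cite{Pl}, which also underlies \cite{Mag}. Locally free kernels are obtained by composing two Poincar\'e transforms in \cite{HS}, following Kapustka and Kapustka. The principle that a kernel follows deformations of its source is studied by other means in \cite{To,Ri}, and \cite{Ma21} treats deformations of stable Fourier--Mukai images of points. Step (iii) is a shortened form of Markman's argument \cite[Lemmas 1.6 and 4.1]{Ma24}. Step (iv) is standard; compare its use after a local deformation in \cite{AT,Ma25}.

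\subsection{Outline of the paper}
Sections \ref{sec kernel}--\ref{sec global} carry out steps (i)--(iv) in order. Theorem \ref{local} is proved at the end of Section \ref{sec LLV}, and Theorem \ref{main} at the end of Section \ref{sec global}. Section \ref{sec remarks}, which is not needed for either, concerns other deformation types.

\section{A locally free kernel on a product of Kummer varieties}\label{sec kernel}

Let $A$ be an abelian surface and $K:=\Kum_n(A)$. The symmetric group $G:=\mathfrak S_{n+1}$ acts by group automorphisms on the abelian variety
\[
W:=\ker\big(A^{n+1}\xrightarrow{\ \Sigma\ }A\big),
\]
and hence on its dual $W^\vee:=\Pic^0(W)$. We use two standard equivalences.

The first is the derived McKay correspondence $D^b(K)\simeq D^b_G(W)$ of Bridgeland--King--Reid and Haiman (\cite{BKR,Ha}; see \cite[Lemma 6.2]{Me} for the Kummer case). It sends each skyscraper sheaf $\cO_x$ to the structure sheaf of a finite $G$-invariant subscheme of $W$.

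The second is Mukai's equivalence $D^b(W)\simeq D^b(W^\vee)$, which sends skyscraper sheaves to line bundles in $\Pic^0(W^\vee)$ \cite{Mu}. Its kernel, the Poincar\'e bundle, is invariant under the diagonal action of $G$. It is linearized by requiring $G$ to act trivially on the fiber at $(0,0)$. Mukai's equivalence therefore lifts to an equivalence $D^b_G(W)\simeq D^b_G(W^\vee)$ compatible with the forgetful functors \cite{Pl}.

Denote the composition by
\[
\Theta\colon D^b(K)\xrightarrow{\ \sim\ }D^b_G(W^\vee).
\]
A sheaf of finite length is an iterated extension of skyscraper sheaves. Hence each $U_x:=\Theta(\cO_x)$ is an equivariant vector bundle whose underlying bundle is an iterated extension of elements of $\Pic^0(W^\vee)$.

\begin{Prop}\label{kernel}
There is a vector bundle $E$ on $K\times K$ such that $\Phi_E$ is an autoequivalence of $D^b(K)$.
\end{Prop}

\begin{proof}
Choose a $G$-linearized ample line bundle $M$ on $W^\vee$, for instance the tensor product of the $G$-translates of any ample line bundle. Put
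\[
\Phi:=\Theta^{-1}\circ(M^{-1}\otimes-)\circ\Theta .
\]
By Orlov's theorem \cite[Theorem 5.14]{Hu06}, this autoequivalence has a kernel $E\in D^b(K\times K)$. For $x,y\in K$,
\[
\Hom\big(E,\cO_{(x,y)}[i]\big)=\Hom\big(\Phi(\cO_y),\cO_x[i]\big)=H^i\big(W^\vee,M\otimes U_y^\vee\otimes U_x\big)^G.
\]
The bundle on the right is an iterated extension of ample line bundles on an abelian variety, so the group vanishes for $i\neq0$. Thus a minimal free resolution of $E$ at any point is concentrated in degree $0$, and $E$ is a vector bundle.
\end{proof}

\section{Deformations of the projectivized kernel}\label{sec deform}

In this section and the next, $X$, $Y$ and $E$ are as in Theorem \ref{local}. Let $r>0$ be the rank of $E$, and let $2n$ be the common dimension of the derived equivalent varieties $X$ and $Y$.

\subsection{Horikawa's theorems}
For a submersion $f$ we write $\cT_f$ for the relative tangent bundle.

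\begin{Th}[Horikawa]\label{Horikawa}
Let $f\colon P\to V$ be a holomorphic submersion of compact connected complex manifolds, and let $(B,0)$ be a smooth germ.
\begin{enumerate}
\item Suppose that $H^2(P,\cT_f)=0$. For every deformation $\mathcal V\to B$ of $V$, there are a deformation $\cP\to B$ of $P$ and a holomorphic map $\cP\to\mathcal V$ over $B$ extending $f$.
\item Suppose that $f_*\cO_P=\cO_V$ and $R^1f_*\cO_P=0$. For every deformation $\cP\to B$ of $P$, there are a deformation $\mathcal V\to B$ of $V$ and a holomorphic map $\cP\to\mathcal V$ over $B$ extending $f$.
\end{enumerate}
\end{Th}

Part (1) is the stability theorem of \cite[\S6]{Ho74}. The hypothesis there is that $H^i(\cT_P)\to H^i(f^*\cT_V)$ is surjective for $i=1$ and injective for $i=2$, which for a submersion means $H^2(\cT_f)=0$. Part (2) is the costability theorem of \cite{Ho76}; see also \cite[Theorem 4.7]{BKS}.

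\subsection{A vanishing lemma}
Let $\pi\colon P\to X\times Y$ be the bundle of lines in $E$, and let $f\colon P\to X$ and $g\colon P\to Y$ be the two components of $\pi$.

\begin{Lem}\label{vanishing}
$H^2(P,\cT_f)=0$.
\end{Lem}

\begin{proof}
Let $p\colon X\times Y\to Y$ be the projection, and put
\[
\cR^i:=R^ip_*\cEnd(E),\qquad \cR^i_0:=R^ip_*\cEnd_0(E),
\]
where $\cEnd_0$ denotes trace-free endomorphisms. For $y\in Y$ the bundle $E_y:=E|_{X\times\{y\}}$ is $\Phi_E(\cO_y)$, so $\Phi_E$ gives an isomorphism of graded algebras
\[
\textstyle\bigwedge^*T_yY=\Ext^*_Y(\cO_y,\cO_y)\xrightarrow{\ \sim\ }H^*(X,\cEnd(E_y)).
\]
In degree one this is the Kodaira--Spencer map of the family $(E_y)_{y\in Y}$ \cite[Lemma 4.4]{Br}. The dimensions do not depend on $y$, so by Grauert's theorem the sheaves $\cR^i$ are locally free and commute with base change. Checking on fibers, we find that the Kodaira--Spencer map $\cT_Y\to\cR^1$ is an isomorphism, and that the product induces an isomorphism $\bigwedge^2\cT_Y\cong\cR^2$. As $Y$ is an IHSM, $h^0(\cR^2)=1$.

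The scalar endomorphisms contribute the direct summand $H^i(X,\cO_X)\otimes\cO_Y$ of $\cR^i$, which is $\cO_Y$, $0$, $\cO_Y$ for $i=0,1,2$. Therefore
\begin{equation}\label{three facts}
\cR^0_0=0,\qquad \cT_Y\xrightarrow{\ \sim\ }\cR^1_0,\qquad H^0(Y,\cR^2_0)=0.
\end{equation}

Now apply $Rg_*$ to the exact sequence
\[
0\to\cT_\pi\to\cT_f\to g^*\cT_Y\to0.
\]
The Euler sequence gives $R\pi_*\cT_\pi=\cEnd_0(E)$, and $R^ig_*\cO_P=H^i(X,\cO_X)\otimes\cO_Y$. We obtain exact sequences
\[
\cR^0_0\to g_*\cT_f\to\cT_Y\xrightarrow{\ \partial\ }\cR^1_0\to R^1g_*\cT_f\to0,
\qquad
0\to\cR^2_0\to R^2g_*\cT_f\to\cT_Y.
\]
Up to sign, $\partial$ is the Kodaira--Spencer map. Indeed, lift a local vector field $v$ on $Y$ to $P$ using local trivializations of $E$, with transition matrices $e_{ij}$. The lifts differ by the cocycle $v(e_{ij})e_{ij}^{-1}$, taken modulo scalars, and this cocycle represents the Kodaira--Spencer class of $v$.

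By \eqref{three facts}, the first sequence gives $g_*\cT_f=R^1g_*\cT_f=0$. Since $H^0(Y,\cT_Y)=0$, the second gives $H^0(Y,R^2g_*\cT_f)=0$. The lemma follows from the Leray spectral sequence of $g$.
\end{proof}

\subsection{The $\kappa$-class on nearby fibers}
As in \cite{Ma24}, put $\kappa(E):=\ch(E)\exp(-c_1(E)/r)$. This class is unchanged when $E$ is tensored with a line bundle. Let $\cX\to\mathrm{Def}(X)$ be the Kuranishi family.

\begin{Prop}\label{deformation}
There are a ball $B\subset\mathrm{Def}(X)$ around $0$ and a family of IHSMs $\cY\to B$ with $Y_0=Y$ such that, for every $t\in B$, the parallel transport $\kappa_t\in H^*(X_t\times Y_t)$ of $\kappa(E)$ is a sum of Hodge classes. If $X_t$ and $Y_t$ are projective, then $\kappa_t$ is algebraic.
\end{Prop}

\begin{proof}
By Lemma \ref{vanishing} and Theorem \ref{Horikawa}(1), $f$ extends to a map $\cP\to\cX$ over a small ball $B$. Since $g_*\cO_P=\cO_Y$ and $R^1g_*\cO_P=0$, Theorem \ref{Horikawa}(2) extends $g$ to a map $\cP\to\cY$. Together they give a proper map $\cP\to\cX\times_B\cY$ extending $\pi$. After shrinking $B$, the manifolds $X_t$ and $Y_t$ are IHSMs, this map is a submersion, and its fibers are isomorphic to $\bP^{r-1}$, because projective space is rigid.

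Let $\pi_t\colon P_t\to X_t\times Y_t$ be the map over $t$. The line bundle $\det\cT_{\pi_t}$ is relatively ample. So $P_t$ is K\"ahler, and it is projective when $X_t$ and $Y_t$ are. Consequently the class
\begin{equation}\label{kappa formula}
\frac1r\,\pi_{t*}\Big(c_{r-1}(\cT_{\pi_t})\,\big(1+\ch(\cT_{\pi_t})\big)\exp\big(-c_1(\cT_{\pi_t})/r\big)\Big)
\end{equation}
is a sum of Hodge classes, and is algebraic in the projective case. It is flat in $t$, since the same formula defines a class on $\cX\times_B\cY$.

It remains to evaluate \eqref{kappa formula} at $t=0$. The Euler sequence $0\to\cO_P\to\pi^*E\otimes\cO_P(1)\to\cT_\pi\to0$ shows that
\[
\big(1+\ch(\cT_\pi)\big)\exp\big(-c_1(\cT_\pi)/r\big)=\kappa\big(\pi^*E\otimes\cO_P(1)\big)=\pi^*\kappa(E).
\]
As $\pi_*c_{r-1}(\cT_\pi)=r$, the value at $t=0$ is $\kappa(E)$.
\end{proof}

\section{Derived equivalences and the dual Lefschetz operator}\label{sec LLV}

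\subsection{The LLV algebra}
The Looijenga--Lunts--Verbitsky algebra $\fg(X)$ is the Lie algebra of endomorphisms of $H^*(X)$ generated by the $L_a$ and $\Lambda_a$, where $a\in H^2(X)$ has the hard Lefschetz property. Such classes form a nonempty Zariski open subset of $H^2(X)$, so $\fg(X)$ contains every $L_a$. We need two facts.

\begin{Th}[{\cite[\S4]{LL}, \cite{Ve96}}]\label{LLV}
The algebra $\fg(X)$ is the special orthogonal Lie algebra of a nondegenerate quadratic space of dimension $b_2(X)+2$. Its decomposition by degree is $\fg_{-2}\oplus\fg_0\oplus\fg_2$, and $\dim\fg_{-2}=b_2(X)$.
\end{Th}

\begin{Th}[{\cite[Theorem A]{Ta}}]\label{Taelman}
The isomorphism $\Phi_E^H\colon H^*(Y)\to H^*(X)$ induced by $\ch(E)\sqrt{\td_{X\times Y}}$ conjugates $\fg(Y)$ onto $\fg(X)$.
\end{Th}

In particular $b_2(X)=b_2(Y)$. We write $\pt$ for the class of a point, and $[z]_0\in\bQ$ for the component of degree zero of a cohomology class $z$.

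\begin{Lem}\label{lowering}
There is a linear isomorphism $H^2(X)\to\fg_{-2}$, $a\mapsto D_a$, such that:
\begin{enumerate}
\item $D_a(x)=(a,x)$ for all $x\in H^2(X)$;
\item $D_a=\frac{q(a)}{2n}\Lambda_a$ if $a$ has the hard Lefschetz property;
\item $D_a^{2n}(\pt)=C\,q(a)^n$ for all $a$, with a constant $C\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a$ have the hard Lefschetz property, so that $q(a)\neq0$. The $\mathfrak{sl}_2$-relations give
\begin{equation}\label{sl2}
\Lambda_a(a^k)=k(2n-k+1)\,a^{k-1}.
\end{equation}
If $(a,x)=0$, then $a^{2n-1}x=0$ by \eqref{Fujiki}, so $x$ is primitive and $\Lambda_a(x)=0$. Hence $\frac{q(a)}{2n}\Lambda_a$ restricts to $(a,-)$ on $H^2(X)$. These linear forms span $H^2(X)^\vee$. So the restriction map $\fg_{-2}\to H^2(X)^\vee$ is surjective, and it is bijective by Theorem \ref{LLV}. Thus (1) defines an isomorphism $a\mapsto D_a$, and (2) holds.

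For $a$ as above, \eqref{sl2} gives $\Lambda_a^{2n}(a^{2n})=((2n)!)^2$, while $a^{2n}=c_Xq(a)^n\,\pt$. This proves (3) for such $a$, with $C=((2n)!)^2/((2n)^{2n}c_X)$. Both sides of (3) are polynomial in $a$, so it holds for all $a$.
\end{proof}

\subsection{Conjugating Lefschetz operators}
Let $\phi\colon H^*(Y)\to H^*(X)$ be induced by $\kappa(E)\sqrt{\td_{X\times Y}}$. Writing $c_1(E)/r=\alpha+\beta$ with $\alpha\in H^2(X)$ and $\beta\in H^2(Y)$, we have
\[
\phi=\exp(-L_\alpha)\circ\Phi^H_E\circ\exp(-L_\beta).
\]
The outer factors normalize $\fg(X)$ and $\fg(Y)$, so $\phi\,\fg(Y)\,\phi^{-1}=\fg(X)$ by Theorem \ref{Taelman}. The inverse of $\Phi_E$ has kernel $E^\vee[2n]$ \cite[Proposition 5.9]{Hu06}, so $\phi^{-1}$ is induced by $\kappa(E^\vee)\sqrt{\td_{X\times Y}}$. Note that $\kappa(E^\vee)$ differs from $\kappa(E)$ only by the sign $(-1)^i$ in degree $2i$.

For $b\in H^2(Y)$ the operator $\phi L_b\phi^{-1}$ lies in $\fg(X)$. Taking its component of degree $-2$, we define a linear map $u\colon H^2(Y)\to H^2(X)$ by
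\begin{equation}\label{def u}
(\phi L_b\phi^{-1})_{-2}=D_{u(b)}.
\end{equation}

\begin{Lem}\label{similitude}
The map $u$ is an isomorphism, and $q(u(b))=\lambda\,q(b)$ for a constant $\lambda\neq0$.
\end{Lem}

\begin{proof}
We compute the number $[(\phi L_b\phi^{-1})^{2n}(\pt)]_0$ in two ways. An element of $\fg(X)$ lowers degrees by at most $2$, and $\pt$ has degree $4n$. So the number is $D_{u(b)}^{2n}(\pt)=C\,q(u(b))^n$. On the other hand $[\phi^{-1}(\pt)]_0=[\phi(\pt)]_0=r$, so it is also
\[
\big[\phi\big(b^{2n}\cup\phi^{-1}(\pt)\big)\big]_0=r^2c_Y\,q(b)^n.
\]
The $n$th power of the rational function $q(u(b))/q(b)$ is thus a nonzero constant, and so is the function itself. As $q$ is nondegenerate, $u$ is injective. It is bijective because $b_2(X)=b_2(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $B$ and $\cY$ from Proposition \ref{deformation}, and let $t\in B$. Identify $H^*(X_t)$ with $H^*(X)$ and $H^*(Y_t)$ with $H^*(Y)$ by parallel transport. This respects cup products, Todd classes, the forms $q$, and the operators $\Lambda_a$.

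By Proposition \ref{deformation}, $\phi$ and $\phi^{-1}$ are induced by sums of Hodge classes on $X_t\times Y_t$. So they preserve the grading of complex cohomology in which $H^{i,j}$ has degree $i-j$. By \eqref{def u} and Lemma \ref{lowering}(1),
\[
(u(b),x)=\big[\phi\big(b\cup\phi^{-1}(x)\big)\big]_0 .
\]
For $b\in H^{i,2-i}(Y_t)$ and $x\in H^{j,2-j}(X_t)$, the right-hand side vanishes unless $i+j=2$. Hence $u(b)\in H^{i,2-i}(X_t)$, and $u\colon H^2(Y_t)\to H^2(X_t)$ is an isomorphism of Hodge structures. On either manifold $q$ is positive definite on the real part of $H^{2,0}\oplus H^{0,2}$, so the constant $\lambda$ of Lemma \ref{similitude} is positive.

Now let $h$ be an ample class on $X_t$. Then $b:=u^{-1}(h)$ is a rational $(1,1)$-class of positive square on $Y_t$. So $Y_t$ is projective and $L_b$ is algebraic. By Proposition \ref{deformation}, $\phi$ and $\phi^{-1}$ are algebraic as well. Therefore
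\[
\Lambda_h=\frac{2n}{q(h)}\,(\phi L_b\phi^{-1})_{-2}
\]
is algebraic.
\end{proof}

\section{Polarized families and the proof of the main theorem}\label{sec global}

Let $N$ be a lattice, and let $\fM^0$ be a connected component of the moduli space of IHSMs $Z$ with a \emph{marking}, that is, an isometry $H^2(Z,\bZ)\cong N$. Small Kuranishi spaces are charts of $\fM^0$. For $h\in N$ with $q(h)>0$, the locus where $h$ has type $(1,1)$ is a smooth hypersurface. Let $\fM^a_h$ be the open subset of this hypersurface on which $h$ is ample. We use the following consequence of Verbitsky's global Torelli theorem.

\begin{Th}[{\cite[Corollary 7.3]{Ma11}}]\label{connected}
The manifold $\fM^a_h$ is connected.
\end{Th}

\begin{Prop}\label{spreading}
Let $X$ and $B$ be as in Theorem \ref{local}, and regard $B$ as an open subset of $\fM^0$ by means of a marking. Suppose that $h\in N$ lies in the positive cone of $X_t$ for some $t\in B$. Then $\Lambda_h$ is algebraic at every point of $\fM^a_h$.
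\end{Prop}

\begin{proof}
Move $t$ slightly, to a very general point of the hypersurface where $h$ has type $(1,1)$. Then $h$ is still in the positive cone, and it spans the rational $(1,1)$-classes. By the projectivity criterion $X_t$ has an ample class, which must be a positive multiple of $h$. So $B\cap\fM^a_h$ is nonempty. Let $U$ be the interior of the locus in $\fM^a_h$ where $\Lambda_h$ is algebraic. By Theorem \ref{local}, $U$ is nonempty. By Theorem \ref{connected}, it suffices to show that $U$ is closed.

Let $s$ be in the closure of $U$. Choose a ball $S\subset\fM^a_h$ around $s$ over which the Kuranishi family $\cZ\to S$ embeds in some $\bP^m\times S$. The operator $\Lambda_h$ depends only on $h$ and the cup product, so it defines a flat cohomology class $\gamma$ on the fibers of $\cZ\times_S\cZ\to S$. The relative Hilbert scheme of this family has countably many connected components. Each is proper over $S$, and the cycle class is constant on each.

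For every finite set of components whose cycle classes have $\gamma$ in their rational span, take the intersection of their images in $S$. This gives countably many closed analytic subsets of $S$, whose union is the locus where $\gamma$ is algebraic. The union contains the nonempty open set $U\cap S$. By Baire's theorem one of the subsets has an interior point, and so equals $S$. Hence $s\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Orient the torus $T:=\bR^4/\bZ^4$. The linear complex structures $J$ on $\bR^4$ inducing this orientation form the connected manifold $\mathrm{GL}_4^+(\bR)/\mathrm{GL}_2(\bC)$. Over it, the manifolds $\Kum_n(T,J)$ form a family marked by the orthogonal sum
\[
N=H^2(T,\bZ)\oplus\bZ\delta,\qquad q(\delta)=-2(n+1).
\]
Here the first summand carries the intersection form and the Hodge structure of $(T,J)$, and $\delta$ has type $(1,1)$; see \cite[\S7]{Be} and \cite[\S4]{Yo}. These marked manifolds lie in one component $\fM^0$.

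Let $Z$ be a projective IHSM of generalized Kummer type and dimension $2n$, and let $h$ be an integral ample class on it. Parallel transport gives a marking of $Z$ that places it in $\fM^0$, and hence in $\fM^a_h$. Write $h=h_0+k\delta$ with $h_0\in H^2(T,\bZ)$. Then
\[
\int_Th_0^2=q(h)+2(n+1)k^2>0,
\]
so $h_0$ is a constant symplectic form inducing the orientation of $T$. Choose a complex structure $J$ compatible with this form. Then $A:=(T,J)$ is an abelian surface polarized by $h_0$.

On $K:=\Kum_n(A)$ the class $h_0$ is pulled back from an ample class on the symmetric product $A^{(n+1)}$. It is therefore nef, and since $q(h_0)>0$ it lies in the positive cone. The class $h$ has type $(1,1)$ on $K$, with $q(h)>0$ and $(h,h_0)=q(h_0)>0$, so it lies in the positive cone too.

By Proposition \ref{kernel}, Theorem \ref{local} applies to $X=Y=K$. Proposition \ref{spreading}, with $t=0$, now shows that $\Lambda_h$ is algebraic on $Z$. Conjecture \ref{LSC} for $Z$ follows by Remark \ref{Lambda suffices}.
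\end{proof}

\section{Remarks on other deformation types}\label{sec remarks}

In the proof above, the abelian surface was chosen to suit the polarization. In fact one kernel serves all polarizations, because each component of the polarized moduli space is dense among all deformations. This is a theorem of Anan'in and Verbitsky \cite{AV}. We include an argument for the form of it that we need.

\begin{Th}\label{general}
Let $X$, $Y$ and $E$ be as in Theorem \ref{local}, and assume that $b_2(X)\geq5$. Then Conjecture \ref{LSC} holds for every projective IHSM deformation equivalent to $X$.
\end{Th}

\begin{proof}
Let $Z$ be such a variety, with an integral ample class $h$. Mark $X$ and $Z$ so that they lie in the same component $\fM^0$. The stabilizer $\Gamma\subset O(N)$ of $\fM^0$ has finite index \cite[Theorem 1.1]{BL}, and we may change the marking of $Z$ by any element of $\Gamma$. By Proposition \ref{spreading}, it suffices to find $\gamma\in\Gamma$ and $t\in B$ such that $\gamma(h)$ is in the positive cone of $X_t$.

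Let $V\subset N_\bR$ be the cone of vectors $v$ that, for some $t\in B$, have type $(1,1)$ on $X_t$ and satisfy $(v,\omega)>0$ for a K\"ahler class $\omega$ on $X_t$. This cone is open. Indeed, for $v'$ near $v$, project the real period plane of $X_t$ along $\omega$ into $v'^\perp$. The image is the period plane of a nearby fiber, and that fiber has a K\"ahler class near $\omega$.

The cone $V$ contains the nonzero vectors in the boundary of the positive cone of $X$, which are isotropic. Since $b_2\geq5$, Meyer's theorem shows that $N$ represents zero, so rational isotropic vectors are dense among real ones. Hence $V$ contains an isotropic $e\in N$ with $(e,h)\neq0$. The lattice $e^\perp$ is indefinite, so there is $w\in e^\perp$ with $q(w)(e,h)<0$. The skew endomorphism $\nu(x):=(x,e)w-(x,w)e$ of $N$ satisfies
\[
\nu^2(x)=-q(w)(x,e)\,e,\qquad\nu^3=0.
\]
For sufficiently divisible $m$, the isometry $\gamma_m:=\exp(m\nu)$ lies in $\Gamma$. As $m\to\infty$, the vector $\gamma_m(h)/m^2$ tends to a positive multiple of $e$, so $\gamma_m(h)\in V$ for large $m$. Having positive square, it lies in the positive cone of some $X_t$ with $t\in B$.
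\end{proof}

\end{document}
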